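# Exact asymptotics of entropy numbers for critically weighted Sobolev embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Triebel and Mieth determined, up to constant factors, the entropy and approximation numbers of a Sobolev embedding into $L_p$ whose power-logarithmic weight degenerates at one point. We prove that the normalised entropy numbers converge, and we give variational formulas for the limit. This holds in all three regimes of the logarithmic exponent, and for embeddings into $L_q$ with $1\le p,q<\infty$. We also prove convergence of the normalised approximation numbers in the regime where the singularity dominates, unless $p<2<q$.

## 1. Introduction and results

Let $m,n\in\mathbb N$ and $1\le p,q<\infty$, with scalars $\mathbb K=\mathbb R$ or $\mathbb C$. The vector $\nabla^mf=(D^\mu f)_{|\mu|=m}$ carries the $\ell_p$-norm. Throughout,
$$\theta=\frac1q-\frac1p,\qquad \delta=m+n\theta>0,\qquad \kappa=\frac n\delta,\qquad \sigma>\theta_+=\max(\theta,0).$$
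Let $B$ be the unit ball of $\mathbb R^n$, and let $E$ be the completion of $C_0^m(B)$ in the norm
$$\|f\|_E=\|w\nabla^mf\|_p,\qquad w(x)=|x|^\delta(1+|\log|x||)^\sigma .$$
We study the entropy numbers $e_k$ and approximation numbers $a_k$ of the embedding $T:E\to L_q(B)$. For $q=p$ this is the embedding $E^m_{p,\sigma}(B)\hookrightarrow L_p(B)$ of [M]. Put
$$\rho=\max\Big(\kappa,\frac1\sigma\Big),\qquad \alpha=\frac1\rho-\theta=\min\Big(\frac mn,\sigma-\theta\Big),\qquad \gamma_k=\begin{cases}\log k,&\sigma\kappa=1,\\ 1,&\sigma\kappa\ne1.\end{cases}$$
Logarithms are natural. The symbol $\asymp$ denotes a two-sided estimate, and $\sim$ means that **the ratio tends to 1**.

### Previous results

For $p=q$, Mieth [M] proved
$$e_k(T)\asymp a_k(T)\asymp\gamma_k^{1/\rho}k^{-\alpha}.$$
Triebel [T] had proved this for $p=2$ and conjectured it in general. Vasil'eva [V1, Theorem 3] obtained $e_k\asymp k^{-\alpha}$ for $p>1$ and general $q$, on John domains and with more general singular sets. Her theorem excludes the critical case $\sigma\kappa=1$. For orders of widths see [V2].

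Exact entropy constants are known for Hilbert-space Sobolev embeddings [LP, AB1], including some weighted ones [H]. For $\ell_p$-ellipsoids in $\ell_q$, Allard and Bölcskei [AB2] give upper and lower constants, with exact results for $p=q=2$ and $p=q=\infty$. Non-Hilbert Weyl laws are known for approximation numbers in dimension one (see [EL]) and for the variational spectrum of the $p$-Laplacian [Ma]. To my knowledge, convergence of the normalised entropy numbers was not known for finite $(p,q)\ne(2,2)$, even without a weight.

### The constants

For a Borel probability measure $\nu$ on a separable Banach space $Y$, put
$$\mathcal C_\nu(z)=-\log\int e^{-\|z-y\|^q}\,d\nu(y).$$
This is a nonnegative continuous function of $z$. For a set $X$ and maps $S:X\to Y$, $J:X\to[0,\infty)$, define
$$P(S;J)=\inf_\nu\sup_{x\in X}\,[\mathcal C_\nu(Sx)-J(x)].$$
For a linear operator write $P(S)=P(S;\|\cdot\|^p)$.

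For a constant vector $A=(A_\mu)_{|\mu|=m}$ and $Q_\ell=(0,\ell)^n$, define
$$F(A)=\sup_{\ell>0}\ \ell^{-n}P\Big(C_0^\infty(Q_\ell)\hookrightarrow L_q(Q_\ell);\ \varphi\mapsto\int_{Q_\ell}|A+\nabla^m\varphi|^p\Big).$$
This function depends only on $m,n,p,q,\mathbb K$. We shall see that it is continuous and that $0<F(0)<\infty$. For a positive continuous weight $b$ on a bounded open set $V$, put
$$\Gamma(V,b)=\sup_{u\in C_0^\infty(V)}\int_VF_{b(x)}(\nabla^mu(x))\,dx,\qquad\text{where } F_c(A)=c^{-\kappa}F(c^{1+\kappa/p}A).$$

Let $I(V,b)$ be the embedding into $L_q(V)$ of the completion of $C_0^\infty(V)$ in the norm $\|b\nabla^mf\|_p$. Finally, put
$$Z(a,a')=\{x:a<\log(1/|x|)<a'\},\qquad S_L=I(Z(0,L),|x|^\delta)\quad(L\in\mathbb N).$$

### New results

**Theorem 1.** *For all parameters as above,*
$$e_k(T)\sim\frac{p^{1/p}}{q^{1/q}}\,(\rho\Lambda\gamma_k)^{1/\rho}\Big(\frac{\alpha}{k\log2}\Big)^{\alpha},$$
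*where $0<\Lambda<\infty$ is given by*
$$\Lambda=\begin{cases}\Gamma(B\setminus\{0\},w),&\sigma\kappa>1,\\[2pt] \sup_L L^{-1}\,\Gamma(Z(0,L),|x|^\delta),&\sigma\kappa=1,\\[2pt] \sup_L L^{-1}\int_0^\infty P(y^{-\sigma}S_L)\,dy,&\sigma\kappa<1.\end{cases}$$
*In the first two cases put, respectively,*
$$\Lambda_0=\frac{F(0)|\mathbb S^{n-1}|}{\sigma\kappa-1},\qquad \Lambda_0=F(0)|\mathbb S^{n-1}|.$$
*Then $\Lambda_0\le\Lambda\le2^\kappa\Lambda_0$. Moreover $\Lambda=\Lambda_0$ if $p=2$, if $n=1$, or if $m=1$ and $\mathbb K=\mathbb R$.*

This sharpens Mieth's entropy theorem to an asymptotic equality over its whole range. It also covers $p\ne q$, including the cases $\sigma\kappa=1$ and $p=1$ excluded in [V1].

**Theorem 2.** *If $\Omega\ne\emptyset$ is bounded and open and $|\partial\Omega|=0$, then*
$$\lim_{k\to\infty} k^{m/n}e_k(I(\Omega,1))=\frac{p^{1/p}}{q^{1/q}}\,(\kappa F(0)|\Omega|)^{1/\kappa}\Big(\frac m{n\log2}\Big)^{m/n}.$$

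**Theorem 3.** *Exclude the case $p<2<q$. Then $a_k(T)\asymp k^{\theta_+}(\gamma_k/k)^{1/\rho}$. If $\sigma\kappa<1$, the limit*
$$\lim_{k\to\infty}k^{\sigma-\theta_+}a_k(T)$$
*exists in $(0,\infty)$. In particular, $k^\sigma a_k(T)$ converges for all $p=q$ and $0<\sigma<m/n$.*

I do not prove convergence of the normalised approximation numbers for $\sigma\kappa\ge1$. The constants are characterised variationally and are not, in general, evaluated in closed form.

### Method

The number $e^{P(S)}$ is a version of the functional covering number of Artstein-Avidan and Slomka [AS]. It is exactly multiplicative under direct sums, so the bracketing idea of [T, M] can be used without losing constants. To return to entropy numbers we use Lagrange multipliers, time sharing and random coding, as in rate-distortion theory [B]. We also use the piecewise polynomial approximation of Birman and Solomyak [BS], and a blow-up argument in the style of Fonseca and Müller [FM].

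## 2. Bracketing functionals

Operators act between separable Banach spaces. We write $S\preceq S'$ if $S=V_1S'V_2$ with contractions $V_1,V_2$. A direct sum $\bigoplus S_j$ acts from the $\ell_p$-sum of the domains to the $\ell_q$-sum of the targets. The identity of $\mathbb K$ is denoted by $\iota$.

**Lemma 4.** *For the product map into $Y_1\oplus_qY_2$,*
$$P(S_1\times S_2;J_1+J_2)=P(S_1;J_1)+P(S_2;J_2).$$

*Proof.* Product measures give "$\le$". Conversely, suppose that
$$\mathcal C_\nu(S_1x_1,S_2x_2)\le c+J_1(x_1)+J_2(x_2)\quad\text{for all }x_1,x_2 .$$
Let $\nu_1$ be the first marginal of $\nu$. Fix $x_1$, and let $\nu'$ be the second marginal of the probability measure proportional to $e^{-\|S_1x_1-y_1\|^q}d\nu$. Then
$$\mathcal C_\nu(S_1x_1,S_2x_2)=\mathcal C_{\nu_1}(S_1x_1)+\mathcal C_{\nu'}(S_2x_2).$$
Taking the supremum over $x_2$ gives $\mathcal C_{\nu_1}(S_1x_1)-J_1(x_1)+P(S_2;J_2)\le c$. Now take the supremum over $x_1$. ∎

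Call a $[0,\infty]$-valued function $\Phi$ of bounded operators a *bracketing functional* if:

* **(A1)** $S\preceq S'$ implies $\Phi(S)\le\Phi(S')$.
* **(A2)** $\Phi(\bigoplus S_j)\le\sum\Phi(S_j)$ for bounded countable direct sums.
* **(A3)** $\Phi(s\iota)\le C_rs^r$ for all $s>0$, whenever $r>0$ and $r\theta<1$.

For approximation numbers we use
$$\Phi_a(S)=\begin{cases}\inf_V\big(\operatorname{rank}V+\|S-V\|^{1/\theta}\big),&\theta>0,\\ \inf\{\operatorname{rank}V:\|S-V\|\le1\},&\theta\le0.\end{cases}$$

**Lemma 5.** *Both $P$ and $\Phi_a$ are bracketing functionals. For $P$, equality holds in (A2).*

*Proof.* The norm of $\bigoplus V_j$ is at most $(\sum\|V_j\|^{1/\theta})^\theta$ if $\theta>0$, and at most $\sup\|V_j\|$ otherwise. This gives (A2) for $\Phi_a$. Its other two properties are immediate.

For $P$, (A1) follows by pushing measures forward. For (A2), take the product of almost optimal measures on $\prod Y_j$. The integrand $\exp(-\sum\|S_jx_j-y_j\|^q)$ vanishes outside the $\ell_q$-sum, so the mass outside that space can be moved to $0$. Equality follows from Lemma 4 and (A1).

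For (A3), let $\nu_0$ have density proportional to $(1+|y|)^{-3}$ on $\mathbb K$. Then $\mathcal C_{\nu_0}(z)\le C+3\log(2+|z|)$, so $P(s\iota)\le C\log(2+s)$. It remains to treat small $s$.

If $q<p$, the point mass $\delta_0$ gives
$$P(s\iota)\le\sup_x(|sx|^q-|x|^p)\le s^{1/\theta}\le s^r .$$
If $q\ge p$, take $\nu=(1-s^r)\delta_0+s^r\nu_0$. For $|x|\le1/s$ we have $\mathcal C_\nu(sx)\le2s^r+|x|^p$. For $|x|>1/s$ and small $s$,
$$\mathcal C_\nu(sx)\le C+(r+3)\log(2+|x|)\le|x|^p.\qquad∎$$

Let $\lambda_j>0$ and $\sum\lambda_j\le1$. The maps $x\mapsto(\lambda_jx)$ and $(y_j)\mapsto\sum\lambda_jy_j$ are contractions. Hence every bracketing functional satisfies
$$\Phi\Big(\sum S_j\Big)\le\sum\Phi(\lambda_j^{-2}S_j),\qquad\text{provided }\sum\lambda_j^{-2}\|S_j\|<\infty.\tag{1}$$

**Lemma 6.** *Let $I=I(U,b)$, where $U$ is bounded and $b$ is bounded above and away from zero. Let $\Phi$ be a bracketing functional.*

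(a) *If $r\ge\kappa$ and $r\theta<1$, then $\Phi(sI)\le C\min(s^\kappa,s^r)$ for all $s>0$.*

(b) *For compact $K$, $\limsup_{s\to\infty}s^{-\kappa}\Phi(s1_KI)\le C|K|$, with $C$ independent of $K$.*

*Proof.* We may assume $b=1$ and $U\subset(0,1)^n$. Let $\Pi_l$ be the orthogonal projection onto piecewise polynomials of degree $<m$ on the dyadic cubes of side $2^{-l}$. Put $\Delta_0=\Pi_1$ and $\Delta_l=\Pi_{l+1}-\Pi_l$ for $l\ge1$. Then $f=\sum\Delta_lf$.

On a dyadic cube $Q$ of side $2^{-l}$, the function $\Delta_lf$ lies in a space of fixed dimension $d$. The Sobolev–Poincaré inequality gives
$$\|\Delta_lf\|_{L_q(Q)}\le C2^{-l\delta}\|\nabla^mf\|_{L_p(Q)}.$$
Let $N_l$ be the number of these cubes that meet $K$. Expanding in $L_q$-normalised local bases, we get
$$1_K\Delta_l\preceq C2^{-l\delta}\iota^{\oplus dN_l},\qquad\|\Delta_l\|\le C2^{-l\min(m,\delta)}.$$

For $s\ge1$ choose $l_0$ with $2^{l_0\delta}\le s<2^{(l_0+1)\delta}$. Apply (1) with $\lambda_l=\frac14(1+|l-l_0|)^{-2}$, and then (A2). Use (A3) with an exponent below $\kappa$ for $l<l_0$, and with an exponent above $\kappa$ for $l\ge l_0$. This is possible because $\kappa\theta<1$. For some $c>0$ we obtain
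$$\Phi(s1_KI)\le Cs^\kappa\sum_l2^{-ln}N_l\,2^{-c|l-l_0|}.$$
Since $2^{-ln}N_l\le1$ and $\limsup2^{-ln}N_l\le|K|$, this proves (b), and (a) for $s\ge1$. For $s<1$, take $l_0=0$ and an exponent slightly above $r$. ∎

## 3. From $P$ to entropy numbers

Put $v(t)=t^\rho\log(t^\rho)$ if $\gamma_k=\log k$, and $v(t)=t^\rho$ otherwise. Let $\overline\Phi(S)$ and $\underline\Phi(S)$ be the upper and lower limits of $\Phi(tS)/v(t)$ as $t\to\infty$. Both are homogeneous of degree $\rho$ in $S$. By (1),
$$\overline\Phi(S+S')\le(1-\xi)^{-2\rho}\,\overline\Phi(S)+\xi^{-2\rho}\,\overline\Phi(S'),\qquad0<\xi<1.\tag{2}$$
Set
$$\varepsilon_k=p^{1/p}q^{-1/q}(\rho\gamma_k)^{1/\rho}\big(\alpha/(k\log2)\big)^\alpha .$$
This section applies to either form of $v$ and to any $\rho>0$ with $\alpha=1/\rho-\theta>0$.

Given a decomposition $Y=Y_1\oplus_q\dots\oplus_qY_M$, define $P^\otimes\ge P$ in the same way as $P$, but using only product measures. Call $S:X\to Y$ *divisible at level $\Lambda$* if for every $\eta>0$ there is such a decomposition with
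$$\overline{P^\otimes}(S)\le\Lambda,\qquad\overline P(S_i)\le\eta\quad(1\le i\le M).$$
Here $S_i:X\to Y_i$ are the components of $S$.

**Proposition 7.** *Let $0<\Lambda<\infty$.*

(a) *$\limsup e_k(S)/\varepsilon_k\le C\,\overline P(S)^{1/\rho}$, with $C$ independent of $S$.*

(b) *If $\underline P(S)=\overline P(S)=\Lambda$, then $\liminf e_k(S)/\varepsilon_k\ge\Lambda^{1/\rho}$.*

(c) *If $S$ is divisible at level $\Lambda$, then $\limsup e_k(S)/\varepsilon_k\le\Lambda^{1/\rho}$.*

*Proof.* **(a)** Suppose $P(S)<N$ with $N\ge1$. There is a measure $\nu$ with $\int e^{-\|Sx-y\|^q}d\nu\ge e^{-2N}$ whenever $\|x\|^p\le N$. The ball of radius $(3N)^{1/q}$ about such an $Sx$ has measure at least $e^{-2N}-e^{-3N}\ge e^{-3N}$. Taking a maximal separated set, we conclude that
$$S(B_X)\text{ is covered by at most }e^{3N}\text{ balls of radius }6N^\theta.\tag{3}$$
For $\Lambda'>\overline P(S)$, apply this to $tS$ with $N=k/6=\Lambda'v(t)$. For large $k$ it gives $e_k(S)\le6N^\theta/t$, which proves (a).

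**Notation for (b) and (c).** Put $r_0=\rho\alpha$ and $d_0=\rho/q$, so that $r_0+d_0=1+\rho/p$. Given $k$, define $N$ and $t$ by $r_0N=k\log2$ and $\Lambda v(t)=N$. Then $t^\rho\sim N/(\Lambda\gamma_k)$, and therefore
$$\Lambda^{1/\rho}\varepsilon_k\sim\frac{(d_0N)^{1/q}}{t\,(\rho N/p)^{1/p}}.\tag{4}$$
Write $\mathcal C^\lambda_\nu(z)=-\log\int e^{-\lambda\|z-y\|^q}d\nu$. By rescaling $x$ and $y$, for any $s,\lambda>0$ there is a measure $\nu$ with
$$\mathcal C_\nu^\lambda(tSx)\le P(s\lambda^{1/q}tS)+s^{-p}\|x\|^p+1\qquad(x\in X).\tag{5}$$
The same holds for $P^\otimes$, with a product measure $\nu$.

**(b)** Fix a small $\eta>0$. The function $s^\rho+(s^{-p}-1)(\rho/p\pm\eta)$ has value $1$ and derivative $\mp p\eta$ at $s=1$. Apply (5) with $\lambda=1$, once with $s$ slightly above $1$ and once with $s$ slightly below $1$. For some $c>0$ and all large $k$, the two resulting measures satisfy
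$$\mathcal C_\nu(tSx)-\|x\|^p\le(1-c)N$$
on the sets $\|x\|^p\ge(\rho/p+\eta)N$ and $\|x\|^p\le(\rho/p-\eta)N$, respectively.

For the remaining $x$, use the uniform measure on the centres of an almost optimal covering by $2^{k-1}$ balls. Averaging the three measures gives
$$P(tS)\le\log3+\max\Big\{(1-c)N,\ r_0N+(te_k(S))^q\big((\tfrac\rho p+\eta)N\big)^{q/p}-(\tfrac\rho p-\eta)N\Big\}.$$
Since $P(tS)\sim N$, it follows that
$$(te_k(S))^q\big((\rho/p+\eta)N\big)^{q/p}\ge(d_0-\eta-o(1))N.$$
Use (4) and let $\eta\to0$.

**(c)** Fix $\eta\in(0,1)$ and put $\mathcal K=\{tSx:\|x\|^p\le\rho N/p\}$. All estimates below are uniform in $z=(z_i)\in\mathcal K$.

*Step 1: choice of a product measure.* Choose $s_0$ with $s_0^{-p}\rho/p\le\eta/3$. Then choose a decomposition as in the definition of divisibility, with $s_0^\rho\overline P(S_i)\le\eta\Lambda/3$. By (5), there are measures $\nu_i$ on $Y_i$ with
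$$\mathcal C_{\nu_i}(z_i)\le(2\eta/3+o(1))N.\tag{6}$$

Fix an integer $J>2(r_0+d_0)/\eta$ and let $\mathcal L=\{j_2/j_1:1\le j_1,j_2\le J\}$. Put $\beta=d_0/(r_0+d_0)\in(0,1)$. For $\lambda\in\mathcal L$ take $s=\lambda^{-\beta/p}$, so that $s^\rho\lambda^{\rho/q}=s^{-p}=\lambda^\beta$. The product version of (5) gives a product measure with
$$\sum_i\mathcal C^\lambda_{\nu_i}(z_i)\le\big((r_0+d_0)\lambda^\beta+o(1)\big)N\le(r_0+\lambda d_0+o(1))N.\tag{7}$$
On each $Y_i$, average the finitely many measures just obtained. This costs $O(1)$. Hence a single product measure $\nu=\bigotimes\nu_i$ satisfies (6), and satisfies (7) for all $\lambda\in\mathcal L$.

*Step 2: time sharing.* Fix $z\in\mathcal K$ and put
$$\mathcal A_i=\big\{(r,d)\in[0,\infty)^2:\ \nu_i\{y:\|z_i-y\|^q\le dN\}\ge e^{-rN}\big\},\qquad\mathcal A=\sum_i\mathcal A_i .$$
These sets are stable under increasing either coordinate.

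Let $c=\mathcal C^\lambda_{\nu_i}(z_i)$ and $j_*=\lceil c\rceil+1$. Then
$$e^{-c}\le e^{-j_*}+\sum_{j=1}^{j_*}e^{1-j}\,\nu_i\{y:\lambda\|z_i-y\|^q\le j\}.$$
Some term of the sum is at least $e^{-c}/(2j_*)$. So $\mathcal A_i$ contains a point with $(r+\lambda d)N\le c+1+\log(2j_*)$. For large $k$, (6) and (7) therefore give
$$(\eta,\eta)\in\mathcal A_i\ \text{ for all }i,\qquad\inf_{\mathcal A}(r+\lambda d)\le r_0+\lambda d_0+\eta/4\quad(\lambda\in\mathcal L).\tag{8}$$

We claim that $(r_0+\eta,d_0+\eta)\in\operatorname{conv}\mathcal A$. Otherwise, by separation, there are $c_1,c_2\ge0$ with $c_1+c_2=1$ and
$$c_1r+c_2d\ge c_1r_0+c_2d_0+\eta\quad\text{on }\mathcal A.$$
Choose $j_1,j_2\in\{1,\dots,J\}$ with $c_l\le j_l/J\le c_l+1/J$. For $\lambda=j_2/j_1$ we get $r+\lambda d\ge r_0+\lambda d_0+\eta/2$ on $\mathcal A$. This contradicts (8).

The Shapley–Folkman lemma [S] states that a point of $\operatorname{conv}\sum\mathcal A_i\subset\mathbb R^2$ is a sum of points of the sets $\operatorname{conv}\mathcal A_i$, all but at most two of which lie in $\mathcal A_i$. The exceptional summands have nonnegative coordinates, and we replace them by $(\eta,\eta)$. Thus $(r_0+3\eta,d_0+3\eta)\in\mathcal A$. Since $\nu$ is a product measure,
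$$\nu\{y:\|z-y\|^q\le(d_0+3\eta)N\}\ge e^{-(r_0+3\eta)N}\qquad(z\in\mathcal K).\tag{9}$$

*Step 3: random covering.* By (a) and (4), $\mathcal K$ contains an $\eta N^{1/q}$-net with at most $e^{C_\eta N}$ points. Draw $\lceil e^{(r_0+4\eta)N}\rceil$ independent points with law $\nu$. The probability that, for some net point $z$, all of them miss the ball in (9) is at most $\exp(C_\eta N-e^{\eta N})$. This is less than $1$ for large $k$.

Hence $\mathcal K$ is covered by that many balls of radius $((d_0+3\eta)^{1/q}+\eta)N^{1/q}$. By (4), for large $k$,
$$e_{\lceil(1+5\eta/r_0)k\rceil}(S)\le(1+C\eta)\Lambda^{1/\rho}\varepsilon_k .$$
As $e_k$ is monotone and $\varepsilon_k$ is regularly varying, letting $\eta\to0$ proves (c). ∎

By (3), $P(S)<1$ forces $\|S\|\le C$. Therefore
$$S\ne0\quad\Longrightarrow\quad P(sS)\ge1\ \text{ for all large }s.\tag{10}$$

## 4. Nondegenerate weights

### The function $F$

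For a constant $c>0$ and a bounded open set $U$, let
$$g_{c,A}(U)=P\Big(C_0^\infty(U)\hookrightarrow L_q(U);\ c^p\int_U|A+\nabla^m\varphi|^p\Big).$$
The set function $g_{c,A}(U)+c^p|A|^p|U|$ is nonnegative (take $\varphi=0$), monotone and translation invariant. By Lemma 4 it is superadditive on disjoint open sets. Packing a large cube with copies of a fixed one shows that $\ell^{-n}g_{c,A}(Q_\ell)$ converges to its supremum as $\ell\to\infty$. The substitution $\varphi(x)=\lambda^{n/q}\psi(\lambda x)$ with $\lambda=c^{-1/\delta}$ identifies this limit as $F_c(A)$.

Since $g_{1,0}(Q_\ell)=P(\ell^\delta I(Q_1,1))$, Lemma 6 and (10) give $0<F(0)<\infty$. Because $\int\nabla^m\varphi=0$, Jensen's inequality gives $\|A\|_{L_p(U)}\le\|A+\nabla^m\varphi\|_{L_p(U)}$. Hence $\|\nabla^m\varphi\|_p\le2\|A+\nabla^m\varphi\|_p$, and
$$-c^p|A|^p\le F_c(A)\le F_{c/2}(0)=2^\kappa c^{-\kappa}F(0).\tag{11}$$

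For $0<\eta\le1$, convexity gives
$$|A+\xi|^p\le(1+\eta)^p|A'+\xi|^p+(2/\eta)^{p-1}|A-A'|^p.\tag{12}$$
Thus $F(A)\ge F_{1+\eta}(A')-(2/\eta)^{p-1}|A-A'|^p$. Taking $\eta=|A-A''|$ and $A'=(1+\eta)^{-1-\kappa/p}A''$ gives $F(A)\ge F(A'')-C|A-A''|$ locally uniformly. So $F$ is continuous.

In the rest of this section, $N=t^\kappa$ and $\tau=tN^{1/p}=N^{m/n+1/q}$. For any cube $Q$ with sides parallel to the axes, the substitution $\varphi(x)=N^{-m/n}\psi(N^{1/n}x)$ gives
$$\frac1NP\Big(\varphi\mapsto\tau\varphi;\ Nc^p\int_Q|A+\nabla^m\varphi|^p\Big)=\frac{g_{c,A}(N^{1/n}Q)}N\longrightarrow|Q|F_c(A),\tag{13}$$
where $\varphi$ ranges over $C_0^\infty(Q)$.

### Asymptotics of $P$

**Proposition 8.** *Let $b$ be positive and continuous on a bounded open set $V$, with $b^{-\kappa}\in L_1(V)$. Put $\Gamma=\Gamma(V,b)$.*

(a) *$\liminf_{t\to\infty}t^{-\kappa}P(tI(V,b))\ge\Gamma$.*

(b) *Let $U\Subset V$ be open with $|\partial U|=0$. Then $I(U,b)$ is divisible at level $\Gamma$ with respect to $v(t)=t^\kappa$. In particular, $\limsup t^{-\kappa}P(tI(U,b))\le\Gamma$.*

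*Proof.* Write $\mathcal E(f,O)=\int_Ob^p|\nabla^mf|^p$ and $\mathcal E(f)=\mathcal E(f,V)$. For either embedding $I$, homogeneity gives
$$P(tI)=P(f\mapsto\tau f;\ N\mathcal E).$$
By continuity it suffices to consider smooth $f$. Also $0<\Gamma<\infty$, by (11) and the choice $u=0$.

**(a)** Fix $u\in C_0^\infty(V)$ and a finite union $K\subset V$ of closed dyadic cubes containing $\operatorname{supp}u$. Subdivide $K$ into small cubes $Q_j$. Let $b_j=\sup_{Q_j}b$, and let $A_j$ be the value of $\nabla^mu$ at the centre of $Q_j$.

Restrict to functions $f=u+\sum\varphi_j$ with $\varphi_j\in C_0^\infty(Q_j)$. By (12),
$$\mathcal E(f)\le\sum_j(1+\eta)^pb_j^p\int_{Q_j}|A_j+\nabla^m\varphi_j|^p+\epsilon,$$
where $\epsilon\to0$ with the mesh, for fixed $u,K,\eta$. Translation by $\tau u$ does not change $P$, and restriction to $K$ does not increase it. Lemma 4 and (13) give
$$\liminf N^{-1}P(tI(V,b))\ge\sum_j|Q_j|F_{(1+\eta)b_j}(A_j)-\epsilon .$$
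Let the mesh tend to $0$, then $\eta\to0$, then $K\uparrow V$. Finally take the supremum over $u$.

**(b)** Let $U_1,\dots,U_M$ be the pieces cut from $U$ by a cubic grid of mesh $h$, and decompose $L_q(U)$ accordingly. By Lemma 6(b), each component of $I(U,b)$ has $\overline P\le Ch^n$. It therefore suffices to find, for fixed $h$ and $\eta>0$ and all large $t$, a product measure $\nu$ with
$$N^{-1}\mathcal C_\nu(\tau f)\le\Gamma+\mathcal E(f)+5\eta+o(1),\tag{14}$$
uniformly in $f\in C_0^\infty(U)$. We may use different measures on finitely many classes of functions $f$, since averaging them factor by factor costs $O(1)$.

*Step 1: reduction to a neighbourhood of one function.* Apply (5) with $\lambda=1$ and $s=(2M)^{1/p}$ to each component, and use Lemma 6. This gives a product measure with $N^{-1}\mathcal C_\nu(\tau f)\le C_0+\mathcal E(f)/2$. So (14) holds on the class $\mathcal E(f)\ge a:=2C_0$.

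The set $\mathcal B=\{f\in C_0^\infty(U):\mathcal E(f)\le a\}$ is relatively compact in $W_p^{m-1}(\mathbb R^n)$. It remains to prove (14) for $f\in\mathcal B$ in a $t$-independent neighbourhood of an arbitrary $u\in\overline{\mathcal B}$.

Such a $u$ is supported in $\overline U$. If $p>1$, then $\nabla^mu\in L_p$. If $p=1$, then $\nabla^mu$ is a finite measure, and we interpret its norms and $\mathcal E(u,\cdot)$ by total variation. In both cases $\mathcal E(\cdot,O)$ is lower semicontinuous for open $O$. Let $A(x)$ be the density of the absolutely continuous part of $\nabla^mu$, and put
$$G(c,A)=F_c(A)+c^p|A|^p\ge0.$$
Mollifications $u_l\in C_0^\infty(V)$ of $u$ satisfy $\nabla^mu_l\to A$ a.e. and $\limsup\mathcal E(u_l)\le\mathcal E(u)$. Fatou's lemma gives
$$\int_VG(b,A)\,dx-\mathcal E(u)\le\Gamma.\tag{15}$$

*Step 2: choice of cubes.* Choose $s$ with $Ms^{-p}a\le\eta$. Below we choose a small $\zeta>0$, and after it a small $\epsilon>0$.

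We use Lebesgue differentiation and the continuity of $G$ and $b$. For a.e. $x\in U$, every sufficiently small cube $Q$ centred at $x$ satisfies, with $A_Q=A(x)$ and $b_Q=\inf_Qb$,
$$\begin{gathered}\|\nabla^mu-A_Q\|^p_{p,Q}\le\epsilon|Q|,\qquad\big|\mathcal E(u,\overline Q)-b_Q^p|A_Q|^p|Q|\big|\le\epsilon|Q|,\\ |Q|\,G(b_Q,A_Q)\le\int_QG(b,A)\,dx+\epsilon|Q|.\end{gathered}\tag{16}$$
Vitali's theorem provides finitely many such open cubes $Q_j$, with disjoint closures, each closure contained in some $U_i$, such that $|U\setminus\bigcup Q_j|<\zeta$. Denote their sides by $r_j$ and their data by $A_j,b_j$.

By (16) and Poincaré's inequality, there are polynomials $\pi_j$ with $\nabla^m\pi_j=A_j$ such that
$$\sum_{i<m}r_j^{(i-m)p}\|\nabla^i(f-\pi_j)\|^p_{L_p(Q_j)}<C\epsilon|Q_j|\tag{17}$$
holds for $f=u$. Put $O=V\setminus\bigcup\overline Q_j$. Choose the neighbourhood of $u$ so small that every $f\in\mathcal B$ in it satisfies (17) and
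$$\mathcal E(f,O)\ge\mathcal E(u,O)-\eta.\tag{18}$$

*Step 3: cutting off.* Let $\chi_j\in C_0^\infty(Q_j)$ be rescaled copies of one function. We require $0\le\chi_j\le1$, and $\chi_j=1$ on a concentric open cube $Q_j'$ of volume $(1-\zeta)|Q_j|$. Put $\varphi_j=\chi_j(f-\pi_j)$. Then
$$A_j+\nabla^m\varphi_j=\chi_j\nabla^mf+(1-\chi_j)A_j+h_j,$$
where $\|h_j\|_p^p\le C_\zeta\epsilon|Q_j|$ by (17). Minkowski's inequality and (16) give
$$\Big(\sum_jb_j^p\int_{Q_j}|A_j+\nabla^m\varphi_j|^p\Big)^{1/p}\le\mathcal E\Big(f,\bigcup Q_j\Big)^{1/p}+\big(\zeta(a+\epsilon|U|)\big)^{1/p}+C'_\zeta\,\epsilon^{1/p}.$$
Recall that $\mathcal E(f)\le a$. For $\zeta$ and then $\epsilon$ small enough, the sum on the left is therefore at most $\mathcal E(f,\bigcup Q_j)+\eta$.

*Step 4: the measure.* For each $j$, take an almost optimal measure in (13) for $Q_j,b_j,A_j$. Push it forward by $y\mapsto(y+\tau\pi_j)|_{Q_j'}$, and call the result $\nu_j$. Since $\varphi_j+\pi_j=f$ on $Q_j'$,
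$$N^{-1}\sum_j\mathcal C_{\nu_j}(\tau f|_{Q_j'})\le\sum_j|Q_j|F_{b_j}(A_j)+\mathcal E\Big(f,\bigcup Q_j\Big)+\eta+o(1).$$
By (16) and (18), the right side is at most
$$\int_VG(b,A)\,dx-\mathcal E(u)+\mathcal E(f)+2\epsilon|U|+2\eta+o(1).$$
If $2\epsilon|U|\le\eta$, then by (15) this is at most $\Gamma+\mathcal E(f)+3\eta+o(1)$.

The compact set $K=\overline U\setminus\bigcup Q_j'$ has measure at most $\zeta(1+|U|)$. By (5) and Lemma 6(b), there are measures on the spaces $L_q(K\cap U_i)$ whose total contribution to $N^{-1}\mathcal C_\nu(\tau f)$ is at most
$$CMs^\kappa|K|+Ms^{-p}a+o(1).$$
For small $\zeta$ this is at most $2\eta+o(1)$. The product of all these measures is a product measure for $U_1,\dots,U_M$, and it satisfies (14). ∎

### Proof of Theorem 2

For a cube $Q$, Proposition 8(a) and (13) give
$$\int_QF(\nabla^mu)\,dx\le F(0)|Q|\qquad(u\in C_0^\infty(Q)).\tag{19}$$
Enclosing $V$ in a cube, we deduce that $\Gamma(V,1)=F(0)|V|$ for every bounded open $V$. Apply Proposition 8(a) with $V=\Omega$. Apply Proposition 8(b) with $U=\Omega$ and $V\downarrow\overline\Omega$. Theorem 2 now follows from Proposition 7 with $v(t)=t^\kappa$. ∎

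**Lemma 9.** *If $p=2$, if $n=1$, or if $m=1$ and $\mathbb K=\mathbb R$, then $F(A)\le F(0)$ for all $A$.*

*Proof.* For $p=2$, expanding the square gives $F(A)=F(0)-|A|^2$.

In the other cases there is $h\in W^m_\infty(\mathbb R^n)$ with $\nabla^mh\in\{A,-A\}$ a.e. For $m=1$ and real scalars, take $h(x)=\operatorname{dist}(A\cdot x,\mathbb Z)$. For $n=1$, take $A$ times a periodic $m$-fold primitive of $\operatorname{sgn}\sin x$.

Let $\chi\in C_0^\infty(Q)$. By mollification, (19) applies to $u=j^{-m}\chi\,h(j\,\cdot)$, for which $\nabla^mu=\pm\chi A+O(1/j)$. As $F$ is even and continuous, $\int_QF(\chi A)\le F(0)|Q|$. Let $\chi\uparrow1$. ∎

## 5. The singularity

In this section $\Phi$ is any bracketing functional, and $z=\log(1/|x|)$.

The space $C_0^\infty(B\setminus\{0\})$ is dense in $E$. Indeed, cutting off $f\in C_0^m(B)$ at distance $r$ from the origin changes it by $O(r^{n/q}|\log r|^\sigma)$ in norm. On this dense subspace we have the Hardy inequalities (cf. [T])
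$$\|w|x|^{i-m}\nabla^if\|_p\le C\|f\|_E\qquad(0\le i\le m).\tag{20}$$
To prove them, put $h(r)=r^{p(i+n/q)-1}(1+|\log r|)^{\sigma p}$. Then $\int_0^rh\le Crh(r)$ for $r\le1$. For $g\in C_0^\infty(0,1)$, integration by parts and Hölder's inequality give $\int|g|^ph\le C\int|rg'|^ph$. Apply this along rays and iterate in $i$.

Let $\chi_j(z)$ be smooth functions with values in $[0,1]$ and disjoint supports. Suppose their derivatives of orders $1,\dots,m$ are bounded by $\epsilon$. The Leibniz rule and (20) give
$$\Big(\sum_j\|\chi_jf\|_E^p\Big)^{1/p}\le(1+C\epsilon)\|f\|_E.\tag{21}$$
For cut-offs with bounded overlap and bounded derivatives, the same argument gives the bound $C\|f\|_E$.

The dilations $f\mapsto\lambda^{n/q}f(\lambda\,\cdot)$ preserve both $\|f\|_q$ and $\||x|^\delta\nabla^mf\|_p$. Hence $I(Z(a,a+L),|x|^\delta)$ is isometrically equivalent to $S_L$ for every $a$.

For $\mathcal J\subset\mathbb N_0$ put $Z_{\mathcal J}=\bigcup_{j\in\mathcal J}Z(j,j+1)$. Using cut-offs equal to $1$ on $[j,j+1]$ and supported in $(j-1,j+2)$, we obtain
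$$1_{Z_{\mathcal J}}T\preceq C\bigoplus_{j\in\mathcal J}(1+j)^{-\sigma}S_3 .$$
This direct sum is bounded because $\sigma>\theta_+$. In particular $T$ is bounded.

Fix $r>\rho$ with $r\theta<1$ and put $\omega(s)=\min(s^\kappa,s^r)$. Then
$$\Phi(t1_{Z_{\mathcal J}}T)\le C\sum_{j\in\mathcal J}\omega(t(1+j)^{-\sigma}),\qquad\sum_{j\ge1}\omega(tj^{-\sigma})\le Cv(t)\quad(t\ge2).\tag{22}$$
The first estimate follows from Lemma 6. The second follows by splitting the sum at $j=t^{1/\sigma}$. In particular $\overline\Phi(T)<\infty$.

In the other direction, $w\le(jL)^\sigma|x|^\delta$ on the disjoint annuli $Z((j-1)L-1,jL-1)$, $j\ge2$. Therefore
$$\bigoplus_{j\ge2}(jL)^{-\sigma}S_L\preceq T.\tag{23}$$
Put $D_L=\bigoplus_{j\ge1}(jL)^{-\sigma}S_L$.

**Lemma 10.** *For every $\eta>0$ there is a decomposition $T=T'+T''$ with*
$$T'\preceq(1+\eta)S,\qquad\overline\Phi(T'')\le\eta,$$
*where $S$ has the following form.*

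* *If $\sigma\kappa>1$, then $S=I(U,w)$ for an annulus $U\Subset B\setminus\{0\}$.*
* *If $\sigma\kappa\le1$, then $S=D_L$, and $L$ can be taken arbitrarily large.*

*If $\sigma\kappa\le1$, then also $\underline\Phi(D_L)\le\underline\Phi(T)$ for every $L$.*

*Proof.* Let $\sigma\kappa>1$. Put $T'=\chi(z/J)T$, where $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. By (22),
$$\overline\Phi(T-T')\le C\sum_{j\ge J}j^{-\sigma\kappa}.$$
Apply (21), and then the dilation that shifts $z$ by $1/J$. This dilation increases the $E$-norm by a factor at most $(1+1/J)^\sigma$. We get $T'\preceq(1+C/J)I(U,w)$ with $U=Z(1/J,3J+1/J)$. Take $J$ large.

Now let $\sigma\kappa\le1$, so that $\rho=1/\sigma$ and $t^\kappa=o(v(t))$. Let $L=\ell^2$ with an integer $\ell\ge3$. Choose a cut-off $\chi\in C_0^\infty(0,L)$ equal to $1$ on $[\ell,L-\ell]$, with derivatives of orders $1,\dots,m$ bounded by $C/\ell$. Put
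$$T'=\sum_{j\ge1}\chi(z-jL)\,T.$$
On the $j$-th support we have $w\ge(jL)^\sigma|x|^\delta$. So (21) gives $T'\preceq(1+C/\ell)D_L$.

The functions $T''f$ are supported in $\{z\le L\}\cup\bigcup_{j\ge1}\{|z-jL|\le\ell\}$. By (22),
$$\Phi(tT'')\le CLt^\kappa+C\ell\sum_{j\ge1}\omega(t(jL)^{-\sigma}).$$
Hence $\overline\Phi(T'')\le C\ell L^{-\sigma\rho}=C/\ell$. Take $\ell$ large.

The last assertion follows from (23) and (A2), since the first summand of $D_L$ contributes only $O(t^\kappa)$. ∎

## 6. Proof of Theorem 1

We claim that $0<\Lambda\le\underline P(T)$, and that the operator $S$ of Lemma 10 (for $\Phi=P$) can be taken divisible at level $\Lambda+\eta$. Note that $\underline P(T)<\infty$ by (22).

For $\sigma\kappa>1$ the claim is Proposition 8. For $\sigma\kappa\le1$ we start from the exact identity of Lemma 5,
$$P(tD_L)=\sum_{j\ge1}P(s_jS_L),\qquad s_j=t(jL)^{-\sigma}.$$

**The case $\sigma\kappa<1$.** The function $y\mapsto P(y^{-\sigma}S_L)$ is nonincreasing. It is integrable on $(0,\infty)$ by Lemma 6(a), and nonzero by (10). Its Riemann sums with step $Lt^{-1/\sigma}$ converge, so
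$$\underline P(D_L)=\overline P(D_L)=\frac1L\int_0^\infty P(y^{-\sigma}S_L)\,dy>0.$$

**The case $\sigma\kappa=1$.** Put $\Gamma_L=\Gamma(Z(0,L),|x|^\delta)>0$. The operator $S_L$ is isometrically equivalent to $I(Z(\frac12,L+\frac12),|x|^\delta)$. Hence Proposition 8 gives
$$\Gamma_L\le\liminf_{s\to\infty}s^{-\kappa}P(sS_L)\le\limsup_{s\to\infty}s^{-\kappa}P(sS_L)\le\Gamma_{L+1}.$$
Fix a large $s_*$. By Lemma 6(a), the terms with $s_j<s_*$ contribute $O(t^\kappa)$. For the others,
$$\sum_{s_j\ge s_*}s_j^\kappa=\frac{t^\kappa}L\big(\log(t^\kappa)+O(1)\big).$$
Therefore $\Gamma_L/L\le\underline P(D_L)\le\overline P(D_L)\le\Gamma_{L+1}/L$.

In both cases, Lemma 10 now gives $0<\Lambda\le\underline P(T)$. Also $\overline P(D_L)\le(1+1/L)\Lambda$.

**Divisibility of $D_L$.** Group the summands by the residue of $j$ modulo $M$, so that $D_L=\bigoplus_{i=1}^MD^{(i)}$. By Lemma 4,
$$P^\otimes(tD_L)\le\sum_iP(tD^{(i)})=P(tD_L).$$
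Moreover,
$$P(tD^{(i)})\le C_Lt^\kappa+C_L\sum_{j\ge1}\omega(t(jM)^{-\sigma}).$$
So $\overline P(D^{(i)})\le C_L'/M$ by (22). Thus $D_L$ is divisible at level $(1+1/L)\Lambda$. Taking $L$ large proves the claim.

**Conclusion.** By (2) and Lemma 10,
$$\overline P(T)\le(1-\xi)^{-2\rho}(1+\eta)^\rho(\Lambda+\eta)+\xi^{-2\rho}\eta .$$
Let $\eta\to0$ and then $\xi\to0$. This shows $\underline P(T)=\overline P(T)=\Lambda$. Proposition 7(b) gives $\liminf e_k(T)/\varepsilon_k\ge\Lambda^{1/\rho}$.

For the upper bound, use $e_{k+l-1}(T)\le e_k(T')+e_l(T'')$ with $l=\lceil\xi k\rceil$. Proposition 7(c) and (a) give
$$\limsup\frac{e_k(T)}{\varepsilon_k}\le(1+\xi)^\alpha\Big[(1+\eta)(\Lambda+\eta)^{1/\rho}+C\xi^{-\alpha}\eta^{1/\rho}\Big].$$
Again let $\eta\to0$ and then $\xi\to0$. This proves $e_k(T)\sim\Lambda^{1/\rho}\varepsilon_k$.

Finally, the choice $u=0$ and (11) give
$$F(0)\int_Vb^{-\kappa}\le\Gamma(V,b)\le2^\kappa F(0)\int_Vb^{-\kappa}.$$
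The first inequality is an equality in the cases of Lemma 9. The assertions about $\Lambda_0$ follow from
$$\int_Bw^{-\kappa}=\frac{|\mathbb S^{n-1}|}{\sigma\kappa-1}\quad(\sigma\kappa>1),\qquad\int_{Z(0,L)}|x|^{-n}=L\,|\mathbb S^{n-1}|.\qquad∎$$

## 7. Proof of Theorem 3

**The order.** By (22), $\Phi_a(tT)<k$ for some $t\asymp(k/\gamma_k)^{1/\rho}$. Hence $a_k(T)\le k^{\theta_+}/t$.

For the lower bound, let $s\ge1$. Place $\lfloor s^\kappa\rfloor$ disjoint translates of a smooth bump of diameter $\asymp s^{-1/\delta}$ in $Z(0,1)$. Using norming functionals on their supports, we get $c\,\iota^{\oplus\lfloor s^\kappa\rfloor}\preceq sS_1$. For large $t$,
$$\sum_{j\ge2}\lfloor(tj^{-\sigma})^\kappa\rfloor\ge c\,v(t).$$
So (23) gives $c\,\iota^{\oplus2k}\preceq tT$ for some $t\asymp(k/\gamma_k)^{1/\rho}$.

We use the classical formulas [P, §11.11]
$$a_k(\ell_p^M\hookrightarrow\ell_q^M)=(M-k+1)^\theta\quad(q\le p),$$
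$$a_k(\ell_1^M\hookrightarrow\ell_2^M)=a_k(\ell_2^M\hookrightarrow\ell_\infty^M)=\Big(\frac{M-k+1}M\Big)^{1/2}.$$
By monotonicity of the $\ell_p$-norms, they give $a_k(\iota^{\oplus2k})\ge2^{-1/2}k^{\theta_+}$ unless $p<2<q$. This proves the order estimate.

**Convergence of $\Phi_a$.** Let $\sigma\kappa<1$ and fix $L$. Consider the nondecreasing function
$$\psi(y)=\Phi_a\Big(\bigoplus_{j\ge1}(y/j)^\sigma S_L\Big).$$
To estimate $\psi(My)$, split the indices $j\ge M$ into residue classes modulo $M$. For $j=lM+i$ with $0\le i<M$ we have $My/j\le y/l$. So (A1), (A2) and Lemma 6 give
$$\psi(My)\le M\psi(y)+C_L\sum_{j<M}(My/j)^{\sigma\kappa}\le M\big(\psi(y)+C'_Ly^{\sigma\kappa}\big).$$
By monotonicity, for every $y>0$,
$$\limsup_{x\to\infty}\psi(x)/x\le\psi(y)/y+C_L'y^{\sigma\kappa-1}.$$
Taking the lower limit as $y\to\infty$ shows that $\psi(y)/y$ converges. Together with Lemma 10, this gives
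$$\overline{\Phi_a}(D_L)=\underline{\Phi_a}(D_L)\le\underline{\Phi_a}(T)\quad\text{for all }L.$$
The decomposition in Lemma 10 and (2) now give $\overline{\Phi_a}(T)\le\underline{\Phi_a}(T)$. Thus
$$t^{-1/\sigma}\Phi_a(tT)\longrightarrow\Lambda_a<\infty.$$
The lower estimate for $a_k(T)$ forces $\Lambda_a>0$.

**Inversion.** Suppose $\theta\le0$. For large $t$, the integer $j=\Phi_a(tT)$ satisfies $a_{j+1}(T)\le1/t\le a_j(T)$. Hence $a_k(T)\sim(\Lambda_a/k)^\sigma$.

Suppose $\theta>0$. Put $b_k=a_{k+1}(T)^{1/\theta}$ and $\beta=\theta/\sigma\in(0,1)$. Then
$$\Psi(y):=\min_{k\ge0}(k+yb_k)=\Phi_a(y^\theta T)\sim\Lambda_ay^\beta .$$
A minimiser $k(y)$ satisfies $\Psi(cy)-\Psi(y)\le(c-1)yb_{k(y)}$ for all $c>0$. Let $y\to\infty$, and then let $c\to1$ from either side. We obtain
$$yb_{k(y)}\sim\beta\Lambda_ay^\beta,\qquad k(y)\sim(1-\beta)\Lambda_ay^\beta .$$
Since $(b_k)$ is monotone, $k^{1/\beta-1}b_k$ converges to a positive finite limit. Raising to the power $\theta$ gives the convergence of $k^{\sigma-\theta}a_k(T)$. ∎
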